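\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prb}{\mathbb{P}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\law}{\operatorname{Law}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\tq}{\Upsilon}
\newcommand{\tmp}{\mathbf{\Theta}}
\newcommand{\nml}{\mathbf{n}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\TV}{\mathrm{TV}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem*{assE}{Assumption E}
\newtheorem*{assH}{Assumption H}

\title[Linear random collisions]{Necessary and sufficient conditions for equilibration under linear random collisions in multiple space dimensions}
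\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the long-time behavior of Kac-like kinetic equations in $\R^d$ whose collisions are given by a pair of random matrices. Assuming only that the matrices are square integrable, we prove that a solution of bounded energy converges weakly if and only if its mean does. For models that conserve energy on average, we give an entropy condition that is necessary and sufficient for the picture that Bassetti and Matthes obtained under stronger hypotheses: centered equilibria are Gaussian mixtures determined by their covariance, and no datum of infinite energy converges. Under this condition we find the domains of attraction among all probability measures. For irreducible models we identify the range of the random covariance in the mixture, which decides absolute continuity, and we characterize convergence in total variation. The matrices may be singular and may have entries of both signs.
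\end{abstract}

\maketitle

\section{Introduction}

We consider the kinetic equation
\begin{equation}\label{eq.b}
\partial_t\mu+\mu=Q_+[\mu],\qquad \mu(0)=\mu_0,\qquad Q_+[\mu]=\law(LX'+RX''),
\end{equation}
for a probability measure $\mu(t)$ on the velocity space $\R^d$. Here $(L,R)$ is a given pair of square integrable random $d\times d$ matrices, and $X',X''$ have law $\mu$ and are independent of each other and of $(L,R)$. Exchanging $L$ and $R$ with probability $1/2$ does not change $Q_+$, so we assume that $(L,R)$ and $(R,L)$ have the same law. The temperature of $\mu$ is $\tmp[\mu]=d^{-1}\int|v|^2\mu(\dd v)$. On symmetric matrices, the collisions act by
\[
\tq(M)=\E[LML^T+RMR^T].
\]

Bassetti and Matthes \cite{BM} (see also \cite{BM14}) introduced this model and studied it under three hypotheses. The first expresses conservation of energy.
\begin{assE}
$\E[L^TL+R^TR]=\eins$.
\end{assE}
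The second asks for $p>2$, $\kappa<1$ and a $p$-homogeneous function $\omega$ with
\begin{equation}\label{eq.W}
|\xi|^p\le\omega(\xi)\le\bar\omega|\xi|^p,\qquad
\E[\omega(L^T\xi)+\omega(R^T\xi)]\le\kappa\,\omega(\xi).
\end{equation}
The third asks that $\tq$ have a positive definite fixed point and be a strict contraction on traceless matrices. Their main theorem gives a unique centered equilibrium $\mu_\infty$ of unit temperature. It is a mixture of Gaussians with finite $p$th moment, and its rescalings attract all centered data of finite temperature. Under a further condition, the theorem asserts that $\mu_\infty$ has a density and that no centered datum of infinite temperature is attracted.

Our first result is that convergence requires none of these hypotheses.

\begin{thm}\label{thm.conv}
Let $(L,R)$ be any square integrable pair, and let $\mu(t)$ solve \eqref{eq.b} with $\sup_t\tmp[\mu(t)]<\infty$. Then $\mu(t)$ converges weakly as $t\to\infty$ if and only if its mean converges. The limit is stationary.

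Under Assumption E the mean of such a solution always converges, and every centered datum of finite temperature gives such a solution.
\end{thm}

The limit may be a point mass, and it may remember much more of $\mu_0$ than its covariance. We next give the exact condition that rules this out. Under Assumption E, the semigroup $U_t=\exp(t(\tq-\mathrm{id}))$ converges to a projection $\Pi$ onto the fixed points of $\tq$ (Lemma \ref{lem.U}). Put
\[
\Sigma_*=\Pi\eins,\qquad \CR=\ran\Sigma_* .
\]
Let $L_1,L_2,\dots$ be independent copies of $L$, and let $0\log0=0$.

\begin{assH}
There is an $n\ge1$ such that, for every unit vector $x\in\CR$,
\[
\E\big[\,|L_1\cdots L_nx|^2\log|L_1\cdots L_nx|\,\big]<0 .
\]
\end{assH}

For $d=1$ this is the Kahane--Peyri\`ere condition \cite{KP}. It is implied by \eqref{eq.W}, but it requires no moment of order $p>2$. In what follows $G$ is a standard Gaussian vector, independent of everything else, $\gamma$ is its law, and
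\[
K=\E[L+R],\qquad D(m)=\E\big[(L+R-\eins)mm^T(L+R-\eins)^T\big].
\]

\begin{thm}\label{thm.main}
Under Assumption E, the following are equivalent.
\begin{enumerate}
\item[(a)] Assumption H holds.
\item[(b)] Every fixed point $\Sigma\ge0$ of $\tq$ is the covariance of exactly one centered stationary distribution.
\item[(c)] For centered $\mu_0$ of finite temperature, the limit of $\mu(t)$ has the temperature of $\mu_0$ and depends on $\mu_0$ only through $\cov\mu_0$.
\item[(d)] No solution with $\tmp[\mu_0]=\infty$ converges weakly.
\end{enumerate}
In this case the distribution in (b) is $\mu_\Sigma=\law(\sqrt{S(\Sigma)}\,G)$, where $S(\Sigma)\ge0$ is a random matrix with mean $\Sigma$. Moreover, every probability measure $\mu_0$ falls under one of two alternatives.
\begin{enumerate}
\item[(i)] Suppose that $\tmp[\mu_0]<\infty$ and that $\int_0^\infty\tr D(m_t)\,\dd t<\infty$, where $m_t=e^{t(K-\eins)}\int v\,\mu_0(\dd v)$. Then $\mu(t)$ converges weakly to the translate of $\mu_\Sigma$ by $m_\infty=\lim m_t$, with
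\[
\Sigma=\Pi\Big(\cov\mu_0+\int_0^\infty D(m_t)\,\dd t\Big).
\]
\item[(ii)] Otherwise there is a $q<1$ such that, for every $r>0$,
\[
\limsup_{t\to\infty}\,\sup_{z\in\R^d}\mu(t)\{|v-z|\le r\}\le q .
\]
\end{enumerate}
\end{thm}

Thus, under Assumption E, the statements of \cite{BM} on existence, uniqueness and attraction hold \emph{if and only if} Assumption H holds and the fixed points of $\tq$ form a line. The role of \eqref{eq.W} is also settled: when $\Sigma_*>0$, it is equivalent to Assumption H together with a finite $p$th moment of $\mu_{\Sigma_*}$ (Proposition \ref{prp.mom}). When Assumption H fails, we do not classify the data of infinite temperature that converge.

The last result concerns regularity. Call the model \emph{irreducible} if no subspace other than $\{0\}$ and $\R^d$ is almost surely mapped into itself by $L$ and $R$. This follows from the first and third hypotheses of \cite{BM}. For an irreducible model we write $\mu_\infty=\mu_{\Sigma_*}$. Let $V_1=\ran L+\ran R$ and $V_{n+1}=LV_n'+RV_n''$, with independent copies $V_n',V_n''$ of $V_n$. On the tree of Section \ref{sct.tree} these random subspaces decrease, so they are eventually equal to a subspace $V$. Let $P_V$ be the orthogonal projection onto $V$.

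\begin{thm}\label{thm.reg}
Let Assumptions E and H hold, and let the model be irreducible.
\begin{enumerate}
\item[(a)] Almost surely $\ran S(\Sigma_*)=V$. Hence $\mu_\infty$ has the same null sets as $\law(P_VG)$. Also, $S(\Sigma_*)$ is a.s.\ invertible if and only if $LL^T+RR^T$ is.
\item[(b)] If $Q_+[\gamma]$ is absolutely continuous, then so is $\mu_\infty$. The converse holds if $\prb\{V=\R^d\}>0$.
\item[(c)] In case (i) of Theorem \ref{thm.main}, suppose that the limit $\mu_*$ is not a point mass. Then $\|\mu(t)-\mu_*\|_\TV\to0$ if and only if some $\mu(s)$ is not singular with respect to the restriction of $\mu_*$ to $\R^d\setminus\{m_\infty\}$. It suffices that $\mu_0$ have a non-zero absolutely continuous part.
\item[(d)] In case (ii), $\mu(t)$ converges vaguely to $q\delta_0$, with $q=\mu_\infty(\{0\})=\prb\{V=\{0\}\}$.
\end{enumerate}
\end{thm}

Parts (a) and (b) also correct \cite{BM}. The condition given in Theorem 1 of that preprint does not imply absolute continuity; see Section \ref{sct.rankone}.

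The one-dimensional equation is treated in \cite{BLM}. In higher dimension, the work after \cite{BM} known to us mostly concerns the stationary equation, for particular classes of matrices or under higher moment conditions. Existence and tails are studied in \cite{BDMM}. The fixed points are classified for similarity matrices in \cite{MM} and for non-negative matrices in \cite{Men}. The closest relative of our entropy criterion is the version of Biggins' theorem \cite{Big} due to Grama, Mentemeier and Xiao \cite{GMX}, for matrices with positive and uniformly comparable entries. Densities are obtained under negative moment conditions in \cite{Lec} for invertible matrices and in \cite{ML} for non-negative ones.

We close with an outline and with the sources of our techniques. Section \ref{sct.prelim} recalls McKean's tree representation \cite{McK}.

Section \ref{sct.stat} treats the stationary problem. The Gaussian mixture is the ansatz of \cite{BM}. We analyze it with the size-biasing method of \cite{KP,Lyo}. Here the size-biased law is a measure of the kind studied by Kusuoka \cite{Kus} and, for quantum trajectories, in \cite{BFPP}, from where we take a bounded matrix martingale. This martingale yields an additive cocycle, which replaces the spectral theory of transfer operators. The range of $S(\Sigma_*)$ is found by deleting a random half of the tree.

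Section \ref{sct.dyn} proves convergence. As for Maxwell molecules \cite{TV}, $Q_+$ is non-expansive in a Fourier metric of order two. We combine this with a continuous-time form of Ishikawa's argument for non-expansive maps \cite{Ish}, so no strict contraction is needed. For total variation we split off a smooth component, as in Prokhorov's local limit theorem \cite{Pro}.

Section \ref{sct.expl} deals with infinite energy, using truncation as in \cite{CGR,BM}. Section \ref{sct.ex} contains examples.

\section{Notations and preliminary results}\label{sct.prelim}

\subsection{Conventions}
We write $\|A\|^2=\tr A^TA$, and $\|M\|_1$ for the trace norm. Symmetric matrices are ordered as quadratic forms. A \emph{fixed point} is a symmetric matrix with $\tq(M)=M$. A subspace is \emph{invariant} if $L$ and $R$ a.s.\ map it into itself. The model can be restricted to such a subspace, and restriction preserves Assumption E. The letters $c,c'$ denote positive constants that may change from line to line.

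The bounded Lipschitz metric $\rho$ on probability measures is complete. This gives the following \emph{approximation principle}: if $\nu_k(t)$ converges weakly as $t\to\infty$ for each $k$, and $\limsup_t\rho(\mu(t),\nu_k(t))\to0$ as $k\to\infty$, then $\mu(t)$ converges weakly. The limit of a convergent solution is stationary, because $Q_+$ is weakly continuous and $\mu(t+1)-\mu(t)=\int_t^{t+1}(Q_+[\mu(s)]-\mu(s))\,\dd s$.

\subsection{Mean and covariance}
If $\tmp[\mu_0]<\infty$, the mean $m_t$ and the covariance $C_t$ of $\mu(t)$ are finite and satisfy
\begin{equation}\label{eq.ode}
\dot m_t=(K-\eins)m_t,\qquad \dot C_t=\tq(C_t)-C_t+D(m_t).
\end{equation}
Consequently,
\begin{equation}\label{eq.duhamel}
C_{s+t}=U_tC_s+\int_0^tU_{t-r}D(m_{s+r})\,\dd r .
\end{equation}
We call the model \emph{bounded} if the semigroup $(U_t)$ is bounded.

\begin{lem}\label{lem.U}
\begin{enumerate}
\item[(a)] If $M\ge0$ and $\ran\tq(M)\subset\ran M$, then $\ran M$ is invariant.
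\item[(b)] In a bounded model, $U_t$ converges to an order preserving projection $\Pi$ onto the fixed points. Every fixed point lies between $-c\Sigma_*$ and $c\Sigma_*$ for some $c$, where $\Sigma_*=\Pi\eins$.
\item[(c)] Under Assumption E the model is bounded, and $U_t$ and $\Pi$ preserve the trace. The model is then irreducible if and only if the fixed points are the multiples of one positive definite matrix.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For $\xi\in\ker M$ we have $\E|\sqrt ML^T\xi|^2=0$. So $L^T$ and $R^T$ a.s.\ preserve $\ker M$.

(b) The map $\tq$ preserves the cone $\{M\ge0\}$, so its spectral radius is an eigenvalue. By boundedness the radius is at most one, and the eigenvalue $1$, if present, is semisimple. All other eigenvalues have real part less than one, so $U_t$ converges. For the last claim, apply $\Pi$ to $-c\eins\le M\le c\eins$.

(c) Assumption E says that $\tq$ preserves the trace. An order and trace preserving map does not increase $\|\cdot\|_1$. In an irreducible model, every non-zero fixed point $M\ge0$ is definite by (a). For any fixed point $M\neq0$, some $\Sigma_*-aM$ with $a\in\R$ is semi-definite and singular, hence zero. Conversely, if $E\ne\{0\}$ is invariant, then $\Pi P_E$ is a non-zero fixed point with range in $E$.
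\end{proof}

\begin{lem}\label{lem.mean}
Let Assumption E hold, and let $\tmp[\mu_0]<\infty$. Then $\tmp[\mu(t)]$ is bounded if and only if $\tr C_t$ is bounded, and this happens if and only if $\int_0^\infty\tr D(m_t)\,\dd t<\infty$. In that case $m_t$ has a limit $m_\infty$, and $(L+R)m_\infty=m_\infty$ a.s.
\end{lem}
\begin{proof}
By \eqref{eq.ode}, $\frac{\dd}{\dd t}\tr C_t=\tr D(m_t)\ge|\dot m_t|^2$. If the integral is finite, then $\dot m_t$ is a square integrable solution of a linear equation with constant coefficients, so it decays exponentially. Thus $m_t$ converges, and $D(m_\infty)=0$.
\end{proof}

\subsection{The tree}\label{sct.tree}
Attach independent copies $(L_u,R_u)$ of $(L,R)$ to the vertices $u$ of the binary tree $\bigcup_{n\ge0}\{1,2\}^n$, and put
\[
\beta_\emptyset=\eins,\qquad\beta_{u1}=\beta_uL_u,\qquad\beta_{u2}=\beta_uR_u .
\]
The root is born at time zero. Each vertex lives for an independent exponential time of mean one and is then replaced by its two children. Let $Y_t$ be the set of vertices alive at time $t$. It is finite, $\E\#Y_t=e^t$, and its smallest generation tends to infinity. Let $\CF_t$ be generated by $(Y_s)_{s\le t}$ and the matrices of the vertices that have died by time $t$. Let $\CG_n$ be generated by the matrices in generations $|u|<n$. A superscript $u$ indicates that a quantity is computed in the subtree rooted at $u$.

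A family indexed by $Y_t$ is called a family of \emph{marks} if, given $\CF_t$, it is i.i.d.\ with a law that does not depend on $t$. Conditioning on the lifetime of the root gives the representation
\begin{equation}\label{eq.rep}
\mu(s+t)=\law(W_t),\qquad W_t=\sum_{u\in Y_t}\beta_uX_u,
\end{equation}
where the marks $X_u$ have law $\mu(s)$. Unless stated otherwise, $s=0$. We put
\[
J_t=\sum_{u\in Y_t}\beta_u,\quad N_t=\sum_{u\in Y_t}\|\beta_u\|^2,\quad
S_t(M)=\sum_{u\in Y_t}\beta_uM\beta_u^T,\quad S^{[n]}(M)=\sum_{|u|=n}\beta_uM\beta_u^T .
\]
Then $\E S_t(M)=U_tM$. Under Assumption E we have $\E N_t=d$. Splitting symmetric matrix marks $A_u$ into positive and negative parts then also gives
\begin{equation}\label{eq.L1}
\E\Big\|\sum_{u\in Y_t}\beta_uA_u\beta_u^T\Big\|_1\le\E\|A\|_1 .
\end{equation}

\begin{lem}\label{lem.max}
Let Assumption E hold. Let $a_u\in[0,\|\beta_u\|^2]$ be $\CF_t$-measurable, with $\max_{Y_t}a_u\to0$ in probability, and let $\eta_u\ge0$ be integrable marks. Then $\max_{Y_t}a_u\eta_u\to0$ in probability. The same holds with generations and $\CG_n$ in place of $Y_t$ and $\CF_t$.
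\end{lem}
\begin{proof}
We have $\prb\{\max a_u\eta_u>\eps\mid\CF_t\}\le\eps^{-1}N_t\,\phi(\eps/\max a_u)$, where $\phi(x)=\E[\eta;\eta>x]$ tends to zero at infinity.
\end{proof}

\section{The stationary problem}\label{sct.stat}

\subsection{The mixing matrix}
In this subsection the model is only assumed to be bounded. For a fixed point $\Sigma\ge0$, the sequence $S^{[n]}(\Sigma)$ is a positive semi-definite martingale. Call its a.s.\ limit $S(\Sigma)$. By Lemma \ref{lem.U}(b), $S(\cdot)$ extends to a random linear map on the space of fixed points. If $Y$ is a generation or $Y=Y_t$, then
\begin{equation}\label{eq.branch}
S(\Sigma)=\sum_{u\in Y}\beta_uS^u(\Sigma)\beta_u^T .
\end{equation}
Taking the first generation shows that $\mu_\Sigma=\law(\sqrt{S(\Sigma)}G)$ is stationary. We put
\[
S=S(\Sigma_*),\qquad\Sigma_1=\E S,\qquad\Sigma_0=\Sigma_*-\Sigma_1 .
\]

\begin{lem}\label{lem.S}
\begin{enumerate}
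\item[(a)] $\Sigma_0$ and $\Sigma_1$ are positive semi-definite fixed points. Moreover, $S_t(\Sigma_1)\to S$ in $L^1$ and $S_t(\Sigma_0)\to0$ in probability.
\item[(b)] Suppose that $\Sigma_0=0$, and let $\Sigma\ge0$ be a fixed point. Then $\E S(\Sigma)=\Sigma$, and $S_t(\Sigma)\to S(\Sigma)$ in $L^1$. There is a $\delta\in(0,1)$ such that every matrix $A$ with $d$ columns satisfies
\begin{equation}\label{eq.PZ}
\prb\big\{\tr AS(\Sigma)A^T\ge\delta\tr A\Sigma A^T\big\}\ge\delta .
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
(a) The first claim follows from Fatou's lemma and \eqref{eq.branch}. By \eqref{eq.branch} again, $S_t(\Sigma_1)=\E[S|\CF_t]$ and $S^{[n]}(\Sigma_1)=\E[S|\CG_n]$. Both converge to $S$ in $L^1$, so $S(\Sigma_0)=0$. Condition on $\CG_n$ and on the lifetimes. If all vertices of $Y_t$ have generation at least $n$, the conditional mean of $S_t(\Sigma_0)$ is $S^{[n]}(\Sigma_0)$. By Jensen's inequality,
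\[
\limsup_t\E[1\wedge\tr S_t(\Sigma_0)]\le\E[1\wedge\tr S^{[n]}(\Sigma_0)],
\]
and the right side tends to zero with $n$.

(b) As $\Sigma\le c\Sigma_*$, the martingale $S^{[n]}(\Sigma)$ is uniformly integrable. So $\E S(\Sigma)=\Sigma$ and $S_t(\Sigma)=\E[S(\Sigma)|\CF_t]$. The range of $S(\Sigma)$ lies in that of $\Sigma$. Hence the ratios $\tr AS(\Sigma)A^T/\tr A\Sigma A^T$, where defined, have mean one and are all dominated by $c\tr S(\Sigma)$. This implies \eqref{eq.PZ}.
\end{proof}

By \eqref{eq.branch}, there is a random matrix-valued measure $\mathbf y$ on the set $\{1,2\}^{\mathbb N}$ of rays that gives mass $\beta_uS^u\beta_u^T$ to the rays through $u$. Put $y=d^{-1}\tr\mathbf y$ and
\[
y_u=d^{-1}\tr(\beta_uS^u\beta_u^T),\qquad e_u=d^{-1}\tr(\beta_u\Sigma_*\beta_u^T).
\]
Let $P$ be the orthogonal projection onto $\CR$. Then $e_u$ is comparable to $\|\beta_uP\|^2$, and $y_u\le\|\beta_uP\|^2\tr S^u$. The numbers $y_u$ decrease along rays. By compactness, $y$ has no atom if and only if $\max_{|u|=n}y_u\to0$.

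\subsection{The entropy condition}
For the rest of Section \ref{sct.stat}, Assumption E holds. In the next lemma and proposition we restrict the model to $\CR$. There $\Sigma=\Sigma_*/d$ is positive definite and has trace one.

Let $\lambda=2\law(L,R)$. On the space of sequences $(L_k,R_k)_{k\ge1}$, with shift $\theta$, put $B_n=L_1\cdots L_n$ and $e_n=\tr(B_n\Sigma B_n^T)$. Since $\tq(\Sigma)=\Sigma$, the probability measures $e_n\lambda^{\otimes n}$ are consistent and define a law $\hP$. By Assumption E, $\hP$ is shift invariant.

Along the path to a vertex $u$, list the pairs of matrices, each ordered so that the factor of $\beta_u$ comes first. Call this list $\ell(u)$. For non-negative functions $f$ of $n$ pairs,
\begin{equation}\label{eq.mto}
\E\sum_{|u|=n}e_uf(\ell(u))=\hE f .
\end{equation}
We use Kesten's theorem \cite{Kes}: \emph{the partial sums $s_n$ of a stationary sequence of real random variables satisfy $\liminf s_n/n>0$ almost surely on the event $\{s_n\to+\infty\}$.}

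\begin{lem}\label{lem.spine}
Assumption H holds if and only if $e_n\to0$ $\hP$-a.s. In that case $\limsup n^{-1}\log e_n<0$ $\hP$-a.s., and $\hE\log^+\|R_1\|<\infty$.
\end{lem}
\begin{proof}
Under $\hP$, the matrices $M_k=B_k\Sigma B_k^T/e_k$ form a bounded martingale. Let $M$ be its limit. It is positive semi-definite with trace one. Define
\[
g_n=\log\tr\big(B_n(M\circ\theta^n)B_n^T\big).
\]
The first $n+k$ pairs have density $\tr(B_n(M_k\circ\theta^n)B_n^T)\cdot e_k\circ\theta^n$ with respect to $\lambda^{\otimes(n+k)}$. Let $k\to\infty$ and use dominated convergence. It follows that
\begin{equation}\label{eq.cond}
\text{given the pairs after time $n$, the first $n$ pairs have law } \exp(g_n)\,\lambda^{\otimes n}.
\end{equation}
In particular $g_n$ is a.s.\ finite. Passing to the limit in the relation between $M_{k+1}$ and $M_k\circ\theta$ gives $M=\exp(-g_1)L_1(M\circ\theta)L_1^T$. Therefore $g_n=\sum_{k<n}g_1\circ\theta^k$.

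The function $z\log^-z$ is bounded and $\lambda$ is finite, so $\hE g_1^-<\infty$ by \eqref{eq.cond}. Let $\bar g\in(-\infty,\infty]$ be the conditional expectation of $g_1$ given the shift invariant events. By Birkhoff's theorem, $g_n/n\to\bar g$ a.s. Moreover,
\begin{equation}\label{eq.comp}
\log e_n-g_n\ge-c,\qquad \hE\exp(\log e_n-g_n)\le1 .
\end{equation}
The first bound holds because $\Sigma$ is definite, and the second follows from \eqref{eq.cond}. We show that both conditions of the lemma are equivalent to $\bar g<0$ a.s.

Suppose that Assumption H holds for some $n$. Let
\[
H(A)=\int\tr(B_nAB_n^T)\log\tr(B_nAB_n^T)\,\dd\lambda^{\otimes n}.
\]
This function is convex and is negative at every $A=xx^T$ with $|x|=1$. So it is negative at every $A\ge0$ of trace one. By \eqref{eq.cond}, the conditional expectation of $g_n$ given the pairs after time $n$ is $H(M\circ\theta^n)<0$. Invariant events depend only on those pairs, so $n\bar g<0$ a.s.

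Suppose that $e_n\to0$ a.s. Then $g_n\to-\infty$ by \eqref{eq.comp}, and Kesten's theorem gives $\bar g<0$ a.s.

Conversely, let $\bar g<0$ a.s. Then $g_1$ is integrable. By \eqref{eq.comp} and the Borel--Cantelli lemma, $n^{-1}\log e_n\to\bar g$ a.s.\ and in $L^1$. In particular $e_n\to0$ exponentially fast. For a unit vector $x$, the ratio $r_n=|B_nx|^2/e_n$ is at most some constant $c_0$, and $\hE r_n=1$. Choose $\delta>0$ with $\hP\{\bar g>-\delta\}\le1/(2c_0)$. Then $\hE[r_n\bar g]\le-\delta/2$. Hence, uniformly in $x$,
\[
H(xx^T)=\hE[r_n\log(r_ne_n)]\le\log c_0-n\delta/2+o(n),
\]
and Assumption H holds for large $n$.

Finally, $\hE\log^+e_1<\infty$ gives $\E[\|L\|^2\log^+\|L\|]<\infty$. The same holds for $R$ by symmetry, and so $\hE\log^+\|R_1\|\le c\,\E[\|L\|^2\log^+\|R\|]<\infty$.
\end{proof}

\begin{prp}\label{prp.H}
Assumption H holds if and only if $\Sigma_0=0$ and $y$ has almost surely no atom. In that case $\sup_{|u|\ge n}e_u\to0$ a.s.
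\end{prp}
\begin{proof}
Let Assumption H hold, and put $T_n=\sum_{|u|=n}e_u$. Condition on the pairs attached to the ancestors of a vertex $u$ with $|u|=n$. The conditional mean of $T_n$ is $e_u$ plus the sum of $e_w$ over the siblings $w$ along the path to $u$. By Markov's inequality and \eqref{eq.mto},
\[
\E[T_n;T_n>a]\le\hE[1\wedge(\Xi/a)],\qquad
\Xi=\sup_ke_k+c\sum_{k\ge1}e_{k-1}\|R_k\|^2 .
\]
By Lemma \ref{lem.spine}, $e_k$ decays exponentially and $k^{-1}\log^+\|R_k\|\to0$, both $\hP$-a.s. So $\Xi$ is finite, $(T_n)$ is uniformly integrable, and $\Sigma_0=0$. Next, \eqref{eq.mto} gives
\[
\prb\{\max_{|u|=n}e_u>\eps\}\le\eps^{-1}\hP\{e_n>\eps\}\to0 .
\]
By Lemma \ref{lem.max}, $\max_{|u|=n}y_u\to0$, so $y$ has no atom.

Conversely, suppose that $\Sigma_0=0$ and that $y$ has no atom. Let $u^*$ be the first vertex, in breadth-first order, with $|u|\ge n$ and $e_u>\eps$, if there is one. The event $\{u^*=u\}$ belongs to $\CG_{|u|}$, and $S^u$ is independent of $\CG_{|u|}$. So \eqref{eq.PZ} gives
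\[
\delta\,\prb\{u^*\text{ exists}\}\le\prb\{\max_{|u|=n}y_u\ge\delta\eps\}\to0 .
\]
Thus $\sup_{|u|\ge n}e_u\to0$ a.s. Since $\E[y_u|\CG_{|u|}]=e_u$, formula \eqref{eq.mto} also holds with $y_u$ in place of $e_u$. Hence $\hP$ is the law of the pairs along a ray $\sigma$ under the probability measure $\prb(\dd\cdot)\,y(\dd\sigma)$. It follows that $e_n\to0$ $\hP$-a.s., and Lemma \ref{lem.spine} gives Assumption H.
\end{proof}

We return to the whole space $\R^d$ and prove a law of large numbers.

\begin{lem}\label{lem.lln}
Under Assumptions E and H, $\max_{Y_t}\|\beta_u\|\to0$ in probability. For integrable symmetric matrix marks $A_u$,
\[
\sum_{u\in Y_t}\beta_uA_u\beta_u^T\to S(\Pi\,\E A)\quad\text{in probability.}
\]
\end{lem}
\begin{proof}
A vertex of $Y_{t+s}$ has the form $uw$ with $u\in Y_t$ and $w\in Y^u_s$. Its weight is
\[
\beta_uP\beta^u_w+\beta_u(\eins-P)\beta^u_w .
\]
The squared norm of the first term is at most $\|\beta_uP\|^2N_s^u$. For fixed $s$, the maximum of this bound over $u$ tends to zero in probability, by Proposition \ref{prp.H} and Lemma \ref{lem.max}. The squared norms of the second terms have expected sum $\tr((\eins-P)U_s\eins)$, which tends to zero as $s\to\infty$. This proves the first claim.

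For bounded centered marks, the conditional second moment of the sum is at most $cN_t\max\|\beta_u\|^2$, which tends to zero in probability. By truncation and \eqref{eq.L1}, the sum tends to zero in probability for all integrable centered marks. It remains to show that $S_t(M)\to S(\Pi M)$ for deterministic $M$. Apply what was just proved to the marks $S_s^u(M)-U_sM$. This gives $S_{t+s}(M)-S_t(U_sM)\to0$ for each $s$. By \eqref{eq.L1},
\[
\E\|S_t(U_sM)-S_t(\Pi M)\|_1\le\|U_sM-\Pi M\|_1 ,
\]
which is small for large $s$. Finally, $S_t(\Pi M)\to S(\Pi M)$ by Lemma \ref{lem.S}(b).
\end{proof}

\subsection{Moments of the stationary state}

\begin{prp}\label{prp.mom}
Let Assumption E hold, and let $p>2$. Then \eqref{eq.W} implies Assumption H. If $\Sigma_*>0$, then \eqref{eq.W} holds for some $\omega$ and $\kappa<1$ if and only if Assumption H holds and $\mu_{\Sigma_*}$ has a finite $p$th moment.
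\end{prp}
\begin{proof}
Let $B_n=L_1\cdots L_n$ with independent factors, and put $k=p/2$. Iterating \eqref{eq.W} gives $2^n\E\|B_n\|^p\le c\kappa^n$. For $|x|=1$, Jensen's inequality under the probability measure $2^n|B_nx|^2\,\dd\prb$ yields
\[
2^n\E\big[|B_nx|^2\log|B_nx|\big]\le(p-2)^{-1}\log(c\kappa^n),
\]
which is negative for large $n$. For the moment we use the recursion of \cite{BM}. Let
\[
a_n=\sup_{\xi\ne0}\E(\xi^TS^{[n]}(\Sigma_*)\xi)^k/\omega(\xi).
\]
Decompose at the root, and use $(a+b)^k\le a^k+b^k+c(a^{k-1}b+ab^{k-1})$ and H\"older's inequality. This gives $a_{n+1}\le\kappa a_n+c'a_n^{1-1/k}$. So $(a_n)$ is bounded and $\E(\tr S)^k<\infty$, which is equivalent to a finite $p$th moment of $\mu_{\Sigma_*}$.

Conversely, let Assumption H hold, and let $\E(\tr S)^k<\infty$. The sum $\sum_{|u|=n}y_u^k$ is at most $(\tr S)^k$. It tends to zero a.s., since $y$ has no atom. By dominated convergence and Jensen's inequality, $\E\sum_{|u|=n}e_u^k$ is finite and tends to zero. As $\Sigma_*>0$, we get $2^n\E\|B_n\|^p\le\kappa^n$ for some $n$ and some $\kappa\in(0,1)$. Then $\omega(\xi)=\sum_{j=0}^{n-1}(2/\kappa)^j\,\E|B_j^T\xi|^p$ satisfies \eqref{eq.W}.
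\end{proof}

\subsection{Regularity of the stationary state}
On the tree, $V_n=\sum_{|u|=n}\ran\beta_u$. Put $V(t)=\sum_{u\in Y_t}\ran\beta_u$. Almost surely, $V_n=V(t)=V$ for all large $n$ and $t$.

\begin{proof}[Proof of Theorem \ref{thm.reg}(a),(b)]
Let $E=\ran S$. By \eqref{eq.branch}, $E\subset V(t)$. Toss independent fair coins $\alpha_u\in\{0,1\}$, and put
\[
S'_t=\sum_{u\in Y_t}\alpha_u\beta_uS^u\beta_u^T,\qquad E_t=\ran S_t'\subset E .
\]
By Lemma \ref{lem.lln}, $S_t'\to S/2$ in probability. The rank is lower semicontinuous, so $\prb\{E_t\ne E\}\to0$.

For each proper subspace $F$ of $V(t)$, choose a unit vector $\xi(F)\in V(t)\cap F^\perp$ and a vertex $u(F)\in Y_t$ with $\beta_{u(F)}^T\xi(F)\ne0$. Such a vertex exists by the definition of $V(t)$. We make these choices measurable functions of $F$ and of $(\beta_u)_{u\in Y_t}$. Consider the events
\[
A_t=\{E_t\ne V(t),\ \alpha_{u(E_t)}=0\},\qquad A_t'=\{E\ne V(t),\ \alpha_{u(E)}=0\}.
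\]
They coincide on $\{E_t=E\}$. The coins are independent of the tree, so $\prb(A_t')=\frac12\prb\{E\ne V(t)\}$.

Now condition on $\CF_t$, on the coins, and on those $S^u$ with $\alpha_u=1$. This determines $E_t$ and $A_t$. On $A_t$, put $u=u(E_t)$ and $\xi=\xi(E_t)$. The matrix $S^u$ has not been revealed, so by \eqref{eq.PZ} we have $\xi^T\beta_uS^u\beta_u^T\xi>0$ with conditional probability at least $\delta$. In that event $\xi$ is orthogonal to $E_t$ but not to $E$. Hence $\delta\,\prb(A_t)\le\prb\{E_t\ne E\}\to0$. It follows that $\prb\{E\ne V(t)\}\to0$, that is, $E=V$ a.s.

Centered Gaussian laws whose covariances have the same range are equivalent. This gives the statement on null sets. Also, $V_{n+1}=\sum_{|u|=n}\beta_uV_1^u$, so $V=\R^d$ a.s.\ if and only if $V_1=\R^d$ a.s. This proves (a).

For (b), note that $\mu\ll\nu$ implies $Q_+[\mu]\ll Q_+[\nu]$. If $Q_+[\gamma]\ll\gamma$, then every iterate $Q_+^n[\gamma]$ is absolutely continuous. This iterate has the same null sets as $\law(P_{V_n}G)$. So for a Lebesgue null set $Z$ we have $\prb\{P_VG\in Z\}\le\prb\{V\ne V_n\}\to0$. Conversely, if $\prb\{V=\R^d\}>0$, then $\gamma\ll\mu_\infty$. Hence $Q_+[\gamma]\ll Q_+[\mu_\infty]=\mu_\infty$.
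\end{proof}

\section{Convergence to equilibrium}\label{sct.dyn}

\subsection{Convergence by a Fourier metric}

\begin{prp}\label{prp.cent}
Let the model be bounded, and let $\mu_0$ be centered with finite temperature. Then $\mu(t)$ converges weakly to a measure carried by $\ran\Sigma_1$. If $\mu_0$ is carried by $\ran\Sigma_1$, then the second moments converge to those of the limit.
\end{prp}
\begin{proof}
\emph{Step 1: $\mu_0$ is carried by $\ran\Sigma_1$.} This subspace is invariant, so we restrict to it and assume $\Sigma_1>0$. Then $N_t\le c\tr S_t(\Sigma_1)$, and $(N_t)$ is uniformly integrable by Lemma \ref{lem.S}(a).

We claim that $(|W_t|^2)$ is uniformly integrable. Write $X_u=X_u'+X_u''$ with centered terms, $|X_u'|\le b$ and $\E|X''_u|^2\le\eps$. The corresponding sums satisfy
\[
\E|W_t''|^2\le\eps\,\E N_t,\qquad\E[|W_t'|^2|\CF_t]\le b^2N_t,\qquad\E[|W_t'|^4|\CF_t]\le3b^4N_t^2 .
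\]
Hence $\E[|W_t'|^2;|W_t'|^2>a]\le b^2\E[N_t;N_t>a']+3b^4a'^2/a$ for all $a,a'>0$, and the claim follows.

Put $h(\xi)=\xi^T\Sigma_1\xi$ and $\|f\|_h=\sup_{\xi\ne0}|f(\xi)|/h(\xi)$. In Fourier variables the gain operator is $\widehat Qf(\xi)=\E[f(L^T\xi)f(R^T\xi)]$. Since $\E[h(L^T\xi)+h(R^T\xi)]=h(\xi)$, any two characteristic functions satisfy
\begin{equation}\label{eq.nonexp}
\|\widehat Qf-\widehat Qf'\|_h\le\|f-f'\|_h .
\end{equation}
Let $f_t=\hat\mu(t)$. The covariances are bounded, so $\|f_t-1\|_h\le c_1$ for some $c_1$. By \eqref{eq.nonexp}, $a(t)=\|\dot f_t\|_h\le2c_1$. Differentiating $\dot f+f=\widehat Qf$ at fixed $\xi$ gives
\begin{equation}\label{eq.second}
\|\ddot f_t+\dot f_t\|_h\le a(t).
\end{equation}
Thus $e^ta(t)\le e^sa(s)+\int_s^te^ra(r)\,\dd r$ for $s\le t$. By Gronwall's lemma, $a$ is non-increasing. Let $a_\infty$ be its limit.

Fix $T,\eps>0$, and choose $t$ with $a(t)\le a_\infty+\eps$. Choose $\xi$ and a phase $\phi$ such that
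\[
z(r)=a_\infty+\eps-\operatorname{Re}\big(e^{i\phi}\dot f_r(\xi)\big)/h(\xi)
\]
satisfies $z(t+T)\le2\eps$. By \eqref{eq.second}, $\dot z+z\ge0$ on $[t,\infty)$. So $z\le2\eps e^T$ on $[t,t+T]$. Integration over this interval gives
\[
T(a_\infty-2\eps e^T)\le\|f_{t+T}-f_t\|_h\le2c_1 .
\]
Let $\eps\to0$ and then $T\to\infty$. We obtain $a_\infty=0$.

By uniform integrability, some sequence $\mu(t_k)$ with $t_k\to\infty$ converges to a centered measure $\mu_*$, weakly and with second moments. So these laws can be realized by random vectors that converge in $L^2$. Centered vectors satisfy
\[
|\E e^{i\xi\cdot X}-\E e^{i\xi\cdot X'}|\le|\xi|^2\,\E\big[|X-X'|(|X|+|X'|)\big].
\]
Therefore $\|f_{t_k}-\hat\mu_*\|_h\to0$. As $a_\infty=0$, \eqref{eq.nonexp} shows that $\mu_*$ is stationary. By \eqref{eq.nonexp} and Gronwall's lemma, $\|f_t-\hat\mu_*\|_h$ is then non-increasing, so it tends to zero.

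\emph{Step 2: $\mu_0$ is carried by $\CR=\ran\Sigma_0+\ran\Sigma_1$.} Decompose $X_u=X_u^0+X_u^1$ linearly, with $X_u^j\in\ran\Sigma_j$. By Lemma \ref{lem.S}(a),
\[
\E\Big[\Big|\sum\beta_uX_u^0\Big|^2\,\Big|\,\CF_t\Big]\le c\tr S_t(\Sigma_0)\to0
\]
in probability. Step 1 applies to $\sum\beta_uX_u^1$.

\emph{Step 3: general $\mu_0$.} In \eqref{eq.rep}, replace the marks $X_u$ of law $\mu(s)$ by $PX_u$. The model is bounded, so the mean square error is at most $c\tr((\eins-P)U_sC_0)$, uniformly in $t$. This tends to zero as $s\to\infty$. Step 2 and the approximation principle finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.conv}]
When second moments are bounded, weak convergence implies convergence of the mean. Conversely, suppose that $m_t\to m_\infty$. By \eqref{eq.ode}, the convergence is exponentially fast and $Km_\infty=m_\infty$.

Let $F$ be the span of the ranges of all $C_t$. Choose a finite sum $C=\sum_jC_{s_j}$ with range $F$. By \eqref{eq.duhamel},
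\[
te^{-t}\tq(C)\le U_tC\le\sum_jC_{s_j+t}.
\]
So $F$ is invariant by Lemma \ref{lem.U}(a), and the model restricted to $F$ is bounded. By \eqref{eq.ode}, $D(m_t)$ has range in $F$. This means that $(L+R-\eins)m_t\in F$ a.s., and the same then holds for $m_\infty$.

The law of $J_tz$ is the solution with datum $\delta_z$. For $z=m_s-m_\infty$, its mean is $m_{s+t}-m_\infty$ and its covariance is $\int_0^tU_{t-r}D(m_{s+r}-m_\infty)\,\dd r$. These matrices $D(\cdot)$ have range in $F$, so
\begin{equation}\label{eq.J}
\sup_t\E|J_t(m_s-m_\infty)|^2\le ce^{-c's}.
\end{equation}
Also $\cov(J_tm_0)\le C_t$ by \eqref{eq.duhamel}. Together with \eqref{eq.J} for $s=0$, this shows that the martingale $J_tm_\infty$ is bounded in $L^2$. Hence it converges in $L^2$.

By \eqref{eq.rep}, $\mu(s+t)$ is the law of $\widetilde W_t+J_tm_s$, where
\[
\widetilde W_t=\sum_{u\in Y_t}\beta_u(X_u-m_s)
\]
and the marks $X_u-m_s$ are centered with values in $F$. Replace $J_tm_s$ by $J_rm_\infty$. For large $r$ and $s$, the error is small in $L^2$, uniformly in $t\ge r$. The new variable is
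\[
\sum_{u\in Y_r}\beta_u(\widetilde W^u_{t-r}+m_\infty).
\]
Given $\CF_r$, the $\widetilde W^u_{t-r}$ are independent, and they converge in law by Proposition \ref{prp.cent}. So the sum converges in law as $t\to\infty$, and the approximation principle applies.

The statements under Assumption E follow from Lemma \ref{lem.mean}.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem \ref{thm.main}: (a) implies (i), (b) and (c)]
First let $\mu_0$ be centered with finite temperature. Then $\log\hat\mu_0(\eta)=-\frac12\eta^TC_0\eta+o(|\eta|^2)$ near zero. Since $\E N_t=d$, Lemma \ref{lem.lln} gives
\begin{equation}\label{eq.clt}
\E[e^{i\xi\cdot W_t}|\CF_t]=\prod_{u\in Y_t}\hat\mu_0(\beta_u^T\xi)\to\exp\big(-\tfrac12\xi^TS(\Pi C_0)\xi\big)
\end{equation}
in probability. So $\mu(t)\to\mu_{\Pi C_0}$. By Proposition \ref{prp.H} and Lemma \ref{lem.S}(b), $\mu_\Sigma$ has covariance $\Sigma$. This gives (c). It also gives (b), since a stationary distribution is its own limit.

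In the general case of (i), Lemma \ref{lem.mean} gives $J_tm_\infty=m_\infty$. By \eqref{eq.J}, for large $s$ the measure $\mu(s+t)$ is close to $\law(m_\infty+\widetilde W_t)$, uniformly in $t$. The law of $\widetilde W_t$ converges to $\mu_{\Pi C_s}$. By \eqref{eq.duhamel}, $\Pi C_s$ converges to the matrix $\Sigma$ in (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}: each of (b) and (c) implies (a)]
We first show that $\Sigma_0=0$. Under (b), some centered stationary distribution has covariance $\Sigma_*$. By Proposition \ref{prp.cent} it is carried by $\ran\Sigma_1$, so $\Sigma_0\le c\Sigma_1$. Then $S_t(\Sigma_0)$ is uniformly integrable, has mean $\Sigma_0$, and tends to zero in probability. Hence $\Sigma_0=0$. Under (c), take the Gaussian datum $\CN(0,\Sigma_*)$. Its solution is $\law(\sqrt{S_t(\Sigma_*)}G)$, which converges to $\mu_{\Sigma_*}$. This limit has covariance $\Sigma_1$, so $\tr\Sigma_0=0$.

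Now let $\mu_0=\frac12\delta_0+\frac12\CN(0,2\Sigma_*)$. It has covariance $\Sigma_*$, and $\hat\mu_0=e^{-h/2}\cosh(h/2)$ with $h(\xi)=\xi^T\Sigma_*\xi$. By Proposition \ref{prp.cent}, the limit of $\mu(t)$ also has covariance $\Sigma_*$. Under (b) or (c), this limit must be $\mu_{\Sigma_*}$. Subtracting the Fourier transform of the solution with Gaussian datum gives
\[
\E\Big[e^{-\xi^TS_t(\Sigma_*)\xi/2}\Big(\prod_{u\in Y_t}\cosh\big(h(\beta_u^T\xi)/2\big)-1\Big)\Big]\to0 .
\]
As $S_t(\Sigma_*)$ is tight, $\max_{Y_t}h(\beta_u^T\xi)\to0$ in probability for every $\xi$. Letting $\xi$ run through an orthonormal basis gives $\max_{Y_t}e_u\to0$. By Lemma \ref{lem.max}, $\max_{Y_t}y_u\to0$ in probability. So $y$ has no atom, and Proposition \ref{prp.H} gives Assumption H.
\end{proof}

\subsection{Convergence in total variation}
We normalize $\|\cdot\|_\TV$ as the $L^1$ norm. For a semi-definite matrix, the inverse is taken on its range.

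\begin{proof}[Proof of Theorem \ref{thm.reg}(c)]
Necessity is clear. For sufficiency, note that translation by $m_\infty$ commutes with $Q_+$, so we may assume $m_\infty=0$. Then $\mu_*=\law(\sqrt{\vartheta S}G)$, where $\vartheta>0$ is the limit of $\vartheta_s=d^{-1}\tr C_s$.

\emph{Step 1: a component along lines.} Either hypothesis in (c) gives an $s$ with
\begin{equation}\label{eq.line}
\mu(s)=\law(Z+\eta b),\qquad|b|\le1,\qquad\prb\{b\ne0\}>0,
\end{equation}
where $Z,b$ are random vectors and the scalar $\eta$ has a conditional density given $(Z,b)$. Indeed, $\gamma$ has this form with $b\ne0$ a.s. So does $\mu_*$ conditioned on $v\ne0$: take for $b$ a unit eigenvector of $S$ with the largest eigenvalue. Reweighting by a density preserves the form. The remaining part of $\mu(s)$ is represented with $b=0$.

For marks $(Z_u,b_u,\eta_u)$ as in \eqref{eq.line}, put $z_u=\beta_ub_u$. By Lemma \ref{lem.lln} and irreducibility, there is a $c>0$ such that
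\begin{equation}\label{eq.Gamma}
\Gamma_t=\sum_{u\in Y_t}z_uz_u^T\to cS,\qquad\max_{Y_t}|z_u|\to0
\end{equation}
in probability.

\emph{Step 2: a smooth component.} We show that for all large $s$, \eqref{eq.line} holds with $\eta$ independent of $(Z,b)$ and with density $\varphi(x)=\cos^2(\pi x/2)$ on $[-1,1]$. Since $\mu(s+r)\ge e^{-r}\mu(s)$, it suffices to find one time at which the solution dominates a positive multiple of such a law.

By \eqref{eq.Gamma}, there is a $t$ such that, with positive probability, more than $d$ of the $z_u$ are non-zero. On this event, condition on everything except the $\eta_u$. A minimal linearly dependent family of non-zero $z_u$ can be labelled $z_0,\dots,z_k$, with $k\ge1$, $z_0=\sum_{j\ge1}a_jz_j$ and all $a_j\ne0$. Then
\[
\sum_{j=0}^k\eta_jz_j=\sum_{j=1}^k(\eta_j+a_j\eta_0)z_j .
\]
If $p_j$ is the conditional density of $\eta_j$, the vector of coefficients on the right has density
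\[
x\mapsto\int p_0(\tau)\prod_{j=1}^kp_j(x_j-a_j\tau)\,\dd\tau .
\]
Translations are continuous in $L^1$, so by Fatou's lemma this density is lower semicontinuous. It is therefore bounded below by a positive constant on some cube. Hence it dominates a positive multiple of the law of $x'+(\eps\eta,0,\dots,0)$, where $x'$ is uniform on a smaller cube, $\eta$ is independent with density $\varphi$, and $\eps|z_1|\le1$. All parameters can be taken rational, so one choice works on an event of positive probability. Thus $\mu(s+t)$ has the required component, with $b=\eps z_1$.

\emph{Step 3: conclusion.} Fix a large $s$ and use the representation of Step 2, for which \eqref{eq.Gamma} holds as well. Let $\nu_t$ be the conditional law of $W_t=\sum\beta_u(Z_u+\eta_ub_u)$ given $\CF_t$.

Condition further on the $(Z_u,b_u)$, and let $x\in\ran\Gamma_t$. Translating $W_t$ by $x$ amounts to translating each $\eta_u$ by $x_u=z_u^T\Gamma_t^{-1}x$. The variables $(\varphi'/\varphi)(\eta_u)$ are independent and centered, with variance $\pi^2$. So this translation changes the law of $W_t$ in total variation by at most
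\[
\E\Big|\sum x_u(\varphi'/\varphi)(\eta_u)\Big|\le\pi\Big(\sum x_u^2\Big)^{1/2}=\pi(x^T\Gamma_t^{-1}x)^{1/2}.
\]
We have $\ran\Gamma_t\subset V(t)$. By \eqref{eq.Gamma} and part (a), with probability tending to one both spaces equal $V=\ran S$. So $\Gamma_t^{-1}\to(cS)^{-1}$ in probability. With $\gamma_{t,\eps}=\CN(0,\eps^2P_{V(t)})$, we obtain
\begin{equation}\label{eq.smooth}
\lim_{\eps\to0}\limsup_{t\to\infty}\E\|\nu_t-\nu_t*\gamma_{t,\eps}\|_\TV=0 .
\end{equation}

By \eqref{eq.clt}, the Fourier transform of $\nu_t$ translated by $-J_tm_s$ converges in probability, at each $\xi$, to that of $\CN(0,\vartheta_sS)$. On the event $V(t)=V$, both measures are carried by $V$. By Fourier inversion on $V$ and Scheff\'e's lemma, the distance in total variation between their convolutions with $\gamma_{t,\eps}$ tends to zero in probability. Now let $\eps\to0$, and use \eqref{eq.smooth} and $\ran S=V$. This gives
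\[
\E\|\nu_t-\CN(J_tm_s,\vartheta_sS)\|_\TV\to0\qquad(t\to\infty).
\]
Finally, $J_tm_s$ lies in $V(t)$, and by \eqref{eq.J} it tends to zero in $L^2$ as $s\to\infty$, uniformly in $t$. Therefore
\[
\limsup_t\|\mu(s+t)-\mu_*\|_\TV\le\limsup_t\E\|\CN(J_tm_s,\vartheta_sS)-\CN(0,\vartheta S)\|_\TV .
\]
The right side tends to zero as $s\to\infty$, and the left side does not depend on $s$.
\end{proof}

\section{Divergence for data of infinite energy}\label{sct.expl}

\begin{proof}[Proof of Theorem \ref{thm.main}: (a) implies (ii) and (d); proof of Theorem \ref{thm.reg}(d)]
In case (ii), the variance of $\mu(s)$ is infinite at $s=0$ or, by Lemma \ref{lem.mean}, unbounded in $s$. So for each $k$ there are $s_k$ and $l_k$ such that, for independent $X,X'$ with law $\mu(s_k)$, the matrix
\[
M_k=\E\big[(X-X')(X-X')^T;\ |X-X'|\le l_k\big]
\]
has trace at least $k$. Since $1-\cos x\ge x^2/3$ for $|x|\le1$, we have
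\[
|\hat\mu(s_k;\eta)|\le\exp(-\eta^TM_k\eta/6)\qquad\text{for }|\eta|\le1/l_k .
\]
By \eqref{eq.rep} and Lemma \ref{lem.lln},
\[
\limsup_t|\hat\mu(t;\xi)|\le\E\exp\big(-\xi^TS(\Pi M_k)\xi/6\big).
\]
Along a subsequence, $\Pi M_k/\tr M_k$ converges to a fixed point $\Sigma\ge0$ of trace one. As $S(\cdot)$ is linear, we get
\[
\limsup_t|\hat\mu(t;\xi)|\le\prb\{\xi^TS(\Sigma)\xi=0\}.
\]
By Fubini's theorem, for almost every $\xi$ the right side equals $q=\prb\{S(\Sigma)=0\}$. We have $q<1$ because $\E S(\Sigma)=\Sigma$. For $a>0$ and any $z$, Parseval's identity gives
\[
e^{-r^2/2a^2}\mu(t)\{|v-z|\le r\}\le\int e^{-|v-z|^2/2a^2}\mu(t;\dd v)\le\E|\hat\mu(t;G/a)| .
\]
Let $t\to\infty$ and then $a\to\infty$. This proves (ii), which implies (d).

In an irreducible model $\Sigma=\Sigma_*/d$. So $q=\mu_\infty(\{0\})=\prb\{V=\{0\}\}$ by Theorem \ref{thm.reg}(a). Also $\mu(t)(\{0\})\ge\prb\{V(t)=\{0\}\}\to q$. Together with (ii), this gives vague convergence to $q\delta_0$.
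\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}: (d) implies (a)]
Suppose that Assumption H fails. We claim that there is an $x\ne0$ with
\begin{equation}\label{eq.dust}
\Delta(\eps):=\sup_t\E\Big[1\wedge\sum_{u\in Y_t}\big(\eps\wedge|\beta_ux|^2\big)\Big]\to0\qquad(\eps\to0).
\end{equation}
Proposition \ref{prp.H} leaves two cases.

If $\Sigma_0\ne0$, take $x\ne0$ with $xx^T\le\Sigma_0$. The sum in \eqref{eq.dust} is at most $\tr S_t(\Sigma_0)$, which is small in probability for large $t$. For $t\le T$, its mean is at most $\eps e^T$.

Otherwise $\Sigma_0=0$, and $y$ has atoms with positive probability. Let $A$ be the total mass of the atomic part of $\mathbf y$. It satisfies the branching relation \eqref{eq.branch}. So $\Sigma=\E A$ is a non-zero fixed point, and $A=\lim\E[A|\CG_n]=S(\Sigma)$. Take $x\ne0$ with $xx^T\le\Sigma$. The number $a_u=\tr(\beta_uA^u\beta_u^T)$ is $d$ times the total $y$-mass of the atoms among the rays through $u$. By \eqref{eq.PZ}, $\E[\eps\wedge a_u|\CF_t]\ge\delta^2(\eps\wedge|\beta_ux|^2)$. Hence
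\[
\delta^2\Delta(\eps)\le\sup_t\E\sum_{u\in Y_t}(\eps\wedge a_u)\le\E\sum_{\text{rays }\sigma}\big(\eps\wedge d\cdot y(\{\sigma\})\big),
\]
which tends to zero by dominated convergence. This proves \eqref{eq.dust}.

Choose $\eps_k\in(0,2^{-k}]$ with $\Delta(\eps_k)\le4^{-k}$. Let $\zeta_k$ be independent, equal to $\pm\eps_k^{-1/2}$ with probability $\eps_k/2$ each and to zero otherwise. Almost surely only finitely many $\zeta_k$ are non-zero. They are symmetric with variance one, so $\mu_0=\law(x\sum_k\zeta_k)$ has infinite temperature.

Write $W_t=\sum_kW_{t,k}$, where $W_{t,k}=\sum_u\zeta_{k,u}\beta_ux$. Independent symmetric vectors satisfy $\E[1\wedge|\sum Z_u|^2]\le\sum\E[1\wedge|Z_u|^2]$. Applying this given $\CF_t$ yields $\E[1\wedge|W_{t,k}|^2]\le\Delta(\eps_k)$. Hence
\[
\sup_t\E\Big[1\wedge\Big|W_t-\sum_{k\le n}W_{t,k}\Big|\Big]\le2^{-n}.
\]
Each truncated sum converges in law by Theorem \ref{thm.conv}. By the approximation principle $\mu(t)$ converges, so (d) fails.
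\end{proof}

\section{Examples}\label{sct.ex}
In the examples we give $(L,R)$ before symmetrization.

\subsection{Maxwell molecules}
Let $L=\alpha\nml\nml^T$ and $R=\eins-L$. Here $\nml$ is a random unit vector with an arbitrary law, and $\alpha>0$ is independent of $\nml$ with $\E\alpha^2=\E\alpha<\infty$. Assumption E holds, and $D\equiv0$. By Theorem \ref{thm.conv}, every solution of finite temperature converges.

Put $k=(\nml\cdot x)^2$ for a unit vector $x$. Then $|Lx|^2=\alpha^2k$ and $|Rx|^2=1-k+(1-\alpha)^2k$. By convexity of $z\log z$, Assumption H holds with $n=1$ provided that, for all such $x$,
\[
\E[k]\;\E\big[\alpha^2\log\alpha^2+(1-\alpha)^2\log(1-\alpha)^2\big]<\E[\alpha^2]\;\E[k\log(1/k)].
\]
The model is irreducible unless $\nml\in E\cup E^\perp$ a.s.\ for some subspace $E\ne\{0\},\R^d$. Since $L+R=\eins$, the matrix $LL^T+RR^T$ is always invertible. So in the irreducible case under Assumption H, the equilibrium has a density, with no condition on negative moments of $\alpha$.

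\subsection{Random rotations}
Let $L=\ell A$ and $R=rB$, where $A,B$ are random orthogonal matrices, $\ell,r\ge0$ and $\E[\ell^2+r^2]=1$. Assumption H is then equivalent to $\E[\ell^2\log\ell+r^2\log r]<0$. This is compatible with $\E\ell^p=\infty$ for all $p>2$, in which case \eqref{eq.W} fails.

If $\ell=1$, $r=0$ and $A$ is Haar distributed, Assumption H fails. The solution converges to the rotational average of $\mu_0$, which need not be a Gaussian mixture.

Without Assumption E, the condition on the mean in Theorem \ref{thm.conv} cannot be dropped. Let $d=2$, let $O$ be the rotation by a right angle, and take $L=R=\frac12\eins+\frac14O$. Then $\dot m_t=\frac12Om_t$ and $\frac{\dd}{\dd t}\tr C_t=-\frac38\tr C_t+\frac14|m_t|^2$. The temperature stays bounded, while a non-zero mean rotates forever.

\subsection{Collisions of rank one}\label{sct.rankone}
Let $d=2$, and let $\mathbf e_1,\mathbf e_2$ be the standard basis. Put $L=\nml\mathbf e_1^T$ and $R=\nml\mathbf e_2^T$. The unit vector $\nml$ has a law without atoms, carried by an arc on which $(\nml\cdot\mathbf e_j)^4\le1/3$ for $j=1,2$.

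Assumption E holds, and $\tq(M)=\tr(M)\,\E[\nml\nml^T]$. So $\tq$ has a positive definite fixed point and vanishes on traceless matrices. Condition \eqref{eq.W} holds with $p=4$ and $\kappa=2/3$, for $\omega(\xi)=|\xi|^4$ on the axes and $\omega(\xi)=3|\xi|^4$ elsewhere. Finally, for each $\xi\ne0$, both $L^T\xi$ and $R^T\xi$ are a.s.\ non-zero. Thus all hypotheses of the statement on absolute continuity in \cite[Theorem 1]{BM} are met.

However, $V$ is the line spanned by $\nml$. By Theorem \ref{thm.reg}(a), $\mu_\infty$ is absolutely continuous if and only if the law of $\nml$ is absolutely continuous on the circle. A Cantor-type law for $\nml$ gives a singular equilibrium. An absolutely continuous law gives an equilibrium with a density, although $S$ has rank one.

\end{document}
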